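\documentclass[aps,prl,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact reconstruction of the state of a 1D Bose gas from a light-scattering echo}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that off-resonant light scattering determines the whole rapidity distribution of a repulsive 1D Bose gas, and we give the inversion in closed form. Two weak standing-wave pulses produce a density grating that decays and later revives as an echo. We calculate the echo exactly within generalized hydrodynamics, and prove that the two signals fix both the distribution and the interaction strength uniquely. This holds at every interaction strength and for every smooth stationary state, thermal or not. If the noise spectrum of the light is also recorded, the distribution at each Doppler shift follows from a cubic equation. Equal-time fluctuations, by contrast, can be identical for macroscopically different states.
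\end{abstract}

\maketitle

Cold atom experiments can hold a 1D Bose gas in long-lived states that are far from thermal~\cite{cradle}. Because the gas is integrable~\cite{liebliniger}, a stationary state is labelled by an entire function, the rapidity distribution $\rho(\lambda)$, which fixes all local observables. This function has been measured by letting the gas, or a slice of it, expand along its axis~\cite{expansion}. It can also be inferred from the edge profile of a gas released into vacuum~\cite{bipartite}. These methods destroy the state. Sykes and Ballagh~\cite{sykes} proposed a nondestructive probe: the quadrature noise of off-resonant scattered light gives the pair correlation function $g^{(2)}(r)$, and so distinguishes the thermal regimes of the gas.

For nonthermal states the closest earlier result is that of De Nardis {\it et al.}~\cite{denardis}, who related $\rho$ to the fluctuation-dissipation ratio at small momentum. Their relation is implicit, because the conversion from frequency to rapidity depends on the unknown state. They solved it by iteration, with the interaction strength and density supplied, and tested it numerically on a quench. To our knowledge, neither convergence nor uniqueness has been established at general coupling.

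In this letter we show that a density echo measures that conversion directly, together with the density of states. This gives explicit formulas for $\rho$ and a proof of uniqueness at all couplings. No integral equation has to be solved, and the interaction strength and density are outputs of the measurement. Echoes of this kind are well known in plasmas~\cite{plasma} and atom interferometry~\cite{cahn}, and have been proposed for condensates and Fermi liquids~\cite{otherechoes}. A general expansion for the nonlinear response of integrable gases was given by Fava {\it et al.}~\cite{fava}. Our new results are the closed form of the interacting echo, Eqs.~\eqref{echo} and \eqref{CD}, and its inversion, Eqs.~\eqref{ug}--\eqref{beta}.

We consider a uniform gas of density $n$ and length $L\to\infty$, with pair potential $c\,\delta(x)$, $c>0$. We set $\hbar=m=1$ and $\gamma=c/n$. A far-detuned probe of wavevector ${\bf k}_{\rm L}$ scatters into a mode ${\bf k}$ with an amplitude proportional to~\cite{sykes}
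\begin{equation}
\hat n_q(t)=\frac1L\int dx\;e^{-iqx}\,\hat n(x,t),\qquad q=({\bf k}-{\bf k}_{\rm L})_x>0 .
\end{equation}
The prefactor is known and independent of the state. Heterodyne detection at one small angle therefore gives the complex mean $\langle\hat n_q(t)\rangle$ and the noise spectrum of $\hat n_q$.

Equal-time noise cannot always identify the state, even if it is known for every $q$. In the Tonks gas ($c=\infty$), the fermion mapping~\cite{girardeau} and Wick's theorem give $g^{(2)}(r)=1-|\tilde\rho(r)|^2/n^2$, where $\tilde\rho(r)=\int d\lambda\,\rho\,e^{i\lambda r}$. The usual phase ambiguity of diffraction then applies. Let $f$ be smooth, even and rapidly decreasing, with $0\le f\le1/4\pi$ and $\tilde f(r)=0$ for $|r|\geq r_0/2$. Put $\rho_\pm=f(\lambda)(1\pm\cos r_0\lambda)$. The three terms of $\tilde\rho_\pm=\tilde f(r)\pm[\tilde f(r+r_0)+\tilde f(r-r_0)]/2$ do not overlap. The two states thus share their density, energy and $g^{(2)}(r)$, although $\int|\rho_+-\rho_-|\,d\lambda\ge2\int f\cos^2(r_0\lambda)\,d\lambda=n$.

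We therefore turn to time-resolved signals. With $\varphi(\lambda)=2c/(c^2+\lambda^2)$, the density of states $Z/2\pi$ and the effective velocity $v$ are defined by
\begin{equation}\label{Zv}
Z(\lambda)=1+\int d\mu\;\varphi(\lambda-\mu)\rho(\mu),\qquad
Z(\lambda)v(\lambda)=\lambda+\int d\mu\;\varphi(\lambda-\mu)\rho(\mu)v(\mu).
\end{equation}
The occupation is $\vartheta=2\pi\rho/Z\in[0,1]$, and $1\le Z\le1+2/\gamma$. We assume that $\rho$ is smooth, with integrable derivatives of all orders and finite density and energy. This includes every thermal state at nonzero temperature. It also allows asymmetric distributions, multiple peaks and $\lambda^{-4}$ tails.

Our physical input consists of two standard results of generalized hydrodynamics, which describes the limit $q\to0$ at fixed $qt$. First, in a potential $V(x,t)$ the local occupation obeys~\cite{ghd,force}
\begin{equation}\label{ghd}
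\partial_t\vartheta+v\,\partial_x\vartheta-(\partial_xV)\,\partial_\lambda\vartheta=0,
\end{equation}
where $v$ is computed from the local state. Second, the stationary noise is~\cite{noise}
\begin{equation}\label{noise}
L\langle\hat n_q(t)\,\hat n_q^\dagger(0)\rangle=\int\frac{d\lambda}{2\pi}\;\vartheta(1-\vartheta)Z^3e^{-iqvt}.
\end{equation}
The reconstruction below is derived from these equations.

We first check that the Doppler shift $qv$ labels the rapidities one to one. The sign argument is due to Doyon, Yoshimura and Caux~\cite{soliton}. They assumed that a recursion converges, and we replace that assumption by a continuity argument. By Eq.~\eqref{Zv}, $w=v-\lambda$ satisfies
\[
w(\lambda)=\frac{1}{Z(\lambda)}\int d\mu\;\varphi(\lambda-\mu)\rho(\mu)\,[w(\mu)+\mu-\lambda].
\]
The source term is bounded, and the right side is a contraction in the supremum norm, with constant $\sup(1-1/Z)\le2/(\gamma+2)$. Hence $w$ is bounded. Writing $u=v'$, where a prime denotes $\partial_\lambda$, we find
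\begin{equation}\label{Zu}
Z(\lambda)u(\lambda)=1+\int d\mu\;\varphi'(\lambda-\mu)\rho(\mu)\,[v(\mu)-v(\lambda)].
\end{equation}
This equation and its derivatives show that $u$ and all its derivatives are bounded.

Now replace $\rho$ by $\xi\rho$, with $0\le\xi\le1$. Then $w$, and hence $u$, depends continuously on $\xi$ in the supremum norm, and $u=1$ at $\xi=0$. Whenever $\inf u\ge0$, the integrand of Eq.~\eqref{Zu} is nonnegative, so that
\begin{equation}\label{mono}
u\ge\frac1Z\ge\frac{\gamma}{\gamma+2}.
\end{equation}
Thus $\inf u$ can never enter the interval $[0,\gamma/(\gamma+2))$, and Eq.~\eqref{mono} holds at $\xi=1$. We may therefore use $v\in\mathbb R$ as the variable in place of $\lambda$. The convolutions in Eq.~\eqref{Zv} are analytic for $|{\rm Im}\,\lambda|<c$, so $Z$ and $u$ are real-analytic functions of $v$. The noise~\eqref{noise} becomes $\int(dv/2\pi)\,A\,e^{-iqvt}$, with spectrum
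\begin{equation}\label{A}
A(v)=\vartheta(1-\vartheta)Z^3/u .
\end{equation}

We also need the effect of a small change $\delta\vartheta$. Let ${\sf T}$ denote convolution with $\varphi/2\pi$, so that Eq.~\eqref{Zv} reads $Z=1+{\sf T}\vartheta Z$ and $Zv=\lambda+{\sf T}\vartheta Zv$. The first of these shows that ${\sf T}\vartheta$ is a contraction in the norm $\sup|f|/Z$. The operator ${\sf R}=(1-{\sf T}\vartheta)^{-1}{\sf T}$ therefore exists on bounded functions. Its Neumann series shows that it is symmetric and that ${\sf R}(\vartheta)=Z-1$. Varying the two equations, and $n=\int\vartheta Z\,d\lambda/2\pi$, gives
\begin{equation}\label{var}
\delta Z={\sf R}(Z\delta\vartheta),\qquad
Z\delta v={\sf R}(Zv\,\delta\vartheta)-v\,{\sf R}(Z\delta\vartheta),\qquad
\delta n=\int\frac{d\lambda}{2\pi}\,Z^2\delta\vartheta .
\end{equation}
A rigid shift in $\lambda$ gives the special case $Z'={\sf R}(Z\vartheta')$.

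The measurement uses two short standing-wave pulses. The first, at $t=0$, gives an atom at $x$ the momentum $p(x)=2\alpha_1\cos qx$. The second, at $t=\tau$, gives it $p(x)=2\alpha_2\cos2qx$. By Eq.~\eqref{ghd}, a pulse acts as $\vartheta(x,\lambda)\to\vartheta(x,\lambda-p(x))$. Conservation of wavevector leaves
\[
\langle\hat n_q(t)\rangle=\alpha_1S_1(t)+\alpha_1\alpha_2S_{12}(t)+O(\alpha^3),
\]
and reversing the sign of $\alpha_2$ separates the two signals. The first pulse creates the wave $-\alpha_1\vartheta'e^{iq(x-vt)}$ and its conjugate. By Eq.~\eqref{var}, the free decay of the grating is
\begin{equation}\label{B}
S_1(t)=\int\frac{dv}{2\pi}\,B(v)\,e^{-iqvt},\qquad B=-Z^2\partial_v\vartheta .
\end{equation}
Since $B$ is real, the record at $t\ge0$ determines it. The pulse sets up a current $np(x)$, so the continuity equation gives $\partial_tS_1(0)=-iqn$. Equivalently, $\int vB\,dv=2\pi n$.

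To find $S_{12}$ for $t>\tau$, we keep the two first-order waves whose wavevectors add up to $q$,
\[
f_1=-\vartheta'e^{-iq(x-vt)},\qquad f_2=-\vartheta'e^{2iq[x-v(t-\tau)]}.
\]
Let $Z_j$ and $v_j$ be the variations~\eqref{var} produced by $f_j$. Let $f_{12}$ be the part of the coefficient of $\alpha_1\alpha_2$ in $\vartheta$ that is proportional to $e^{iqx}$. With ${\cal D}=\partial_t+v\partial_x$, Eq.~\eqref{ghd} gives ${\cal D}f_j=0$ and
\begin{equation}\label{second}
{\cal D}f_{12}=-2iq\,v_1f_2+iq\,v_2f_1 .
\end{equation}
Applying ${\cal D}$ to $Z_j={\sf R}(Zf_j)$ and comparing with Eq.~\eqref{var}, we obtain ${\cal D}Z_1=iqZv_1$ and ${\cal D}Z_2=-2iqZv_2$. The right side of Eq.~\eqref{second} is therefore a total derivative:
\begin{equation}\label{Gdef}
{\cal D}G=0,\qquad G=f_{12}+\frac{2f_2Z_1}{Z}+\frac{f_1Z_2}{2Z}.
\end{equation}
This is a perturbative form of the change of coordinates that maps generalized hydrodynamics to free motion~\cite{geometric}. Just after the second pulse, $f_{12}=-e^{2iqx}f_1'$ and $Z_2=-e^{2iqx}Z'$. Hence
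\begin{equation}\label{G}
G=e^{iq[x-v(t-\tau)]}\left[\Big(\vartheta''+iq\tau u\vartheta'+\frac{Z'\vartheta'}{2Z}\Big)e^{iqv\tau}
+\frac{2\vartheta'}{Z}\,{\sf R}\big(Z\vartheta'e^{iqv\tau}\big)\right].
\end{equation}

A second variation of $n$ in Eq.~\eqref{var} gives
\[
2\pi e^{iqx}S_{12}=\int d\lambda\,\big(Z^2f_{12}+2ZZ_2f_1\big)=\int d\lambda\,\big(Z^2G-\tfrac12ZZ_2f_1\big).
\]
Here we used $\int ZZ_1f_2\,d\lambda=\int ZZ_2f_1\,d\lambda$, which follows from the symmetry of ${\sf R}$. We now insert Eq.~\eqref{G}, and note that $Z^2\vartheta''+\frac12ZZ'\vartheta'=(Z^2\vartheta')'-\frac32ZZ'\vartheta'$ and $Z^2\vartheta'=-uB$. The result, for every delay and all $t\geq\tau$, is
\begin{equation}\label{echo}
S_{12}(t)=\int\frac{dv}{2\pi}\,\big[D(v)-iq\tau\,C(v)\big]e^{-iqv(t-2\tau)}
+2I\big(-q\tau,\,q(t-\tau)\big)-\tfrac12I\big(-qt,\,2q(t-\tau)\big).
\end{equation}
The real functions $C$ and $D$ are
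\begin{equation}\label{CD}
C=uB,\qquad D=-\partial_vC+\tfrac32\,C\,\partial_v\ln Z ,
\end{equation}
and
\begin{equation}\label{I}
I(s,s')=\int\frac{d\lambda}{2\pi}\;Z\vartheta'e^{-ivs}\;{\sf R}\big(Z\vartheta'e^{-ivs'}\big).
\end{equation}

The first term of Eq.~\eqref{echo} is the echo, centred at $t=2\tau$. The other two couple different rapidities, and they do not rephase. To prove this, put $F=Z\vartheta'e^{-ivs'}$ and write ${\sf R}F={\sf T}(F+\vartheta{\sf R}F)$. The function in parentheses is bounded uniformly in $s'$, and every derivative of $\varphi$ is integrable. Every derivative of ${\sf R}F$ is thus bounded uniformly in $s'$. By Eq.~\eqref{mono}, the phase $vs$ has no stationary point. Integrating Eq.~\eqref{I} by parts $k$ times gives
\begin{equation}\label{bound}
|I(s,s')|\le M_k|s|^{-k}\qquad\text{for every }k,
\end{equation}
where $M_k$ depends only on $k$, $c$ and the state.

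Both terms $I$ in Eq.~\eqref{echo} have $|s|\ge q\tau$. The Fourier transforms of $C$ and $D$ also decay faster than any power, since all their derivatives are integrable. Consequently
\[
q\int_\tau^{3\tau}dt\;e^{iqv(t-2\tau)}S_{12}(t)=D(v)-iq\tau\,C(v)+O\big((q\tau)^{-k}\big)
\]
for every $k$, uniformly in $v$, and the same is true of its $v$ derivatives. The two quadratures of the echo spectrum thus measure $C$ and $D$.

We can now invert the data. Wherever $B\neq0$, Eq.~\eqref{CD} gives
\begin{equation}\label{ug}
\frac{d\lambda}{dv}=\frac BC,\qquad \frac{d\ln Z}{dv}=\frac{2(D+\partial_vC)}{3C}.
\end{equation}
The right sides contain only measured quantities. There are three ways to complete the reconstruction, and none requires prior knowledge of $c$ or $n$.

(i) {\it Mean field alone}. Since $n>0$, $B$ is nonzero on some interval. The two ratios in Eq.~\eqref{ug} are analytic in $v$, so they are fixed on the whole line. At isolated zeros of $B$ this only requires continuity; analytic continuation is needed only where $\vartheta$ is exactly flat on an interval. Integration gives
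\begin{equation}\label{quad}
\lambda(v)=\lambda_0+\int_0^v\frac BC\,d\bar v,\qquad
Z(v)=Z_0\exp\int_0^v\frac{2(D+\partial_{\bar v}C)}{3C}\,d\bar v,\qquad
\rho(\lambda(v))=\frac{Z(v)}{2\pi}\int_v^\infty\frac{B}{Z^2}\,d\bar v .
\end{equation}
The constants $Z_0$, $\lambda_0$ and $c$ follow, in that order, from
\begin{equation}\label{const}
\int\rho\,d\lambda=\int\frac{dv}{2\pi}\,vB,\qquad
\int\rho\,(\lambda-v)\,d\lambda=0,\qquad
\int\rho\,(Z-1)\,d\lambda=\int dr\;e^{-c|r|}|\tilde\rho(r)|^2 .
\end{equation}
The first is the sum rule found above, and its left side is proportional to $1/Z_0$. The second is linear in $\lambda_0$. It follows by antisymmetry from $v(\lambda)-\lambda=\int\varphi(\lambda-\mu)\rho(\mu)[v(\mu)-v(\lambda)]\,d\mu$. The third follows from Eq.~\eqref{Zv} and $\varphi(\lambda)=\int dr\,e^{i\lambda r-c|r|}$, and its right side is strictly decreasing in $c$. Each equation has exactly one solution. This proves our main result: {\it two gases with the same decay signal $S_1$, and the same echo signal $S_{12}$ at arbitrarily long delays, have the same rapidity distribution and the same interaction strength}.

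(ii) {\it Mean field and noise}. Adding the noise spectrum makes the inversion local in the Doppler shift. Define $W=\vartheta(1-\vartheta)Z^3$ and $\sigma=(1-2\vartheta)Z$. Equation~\eqref{A} says that $W=uA$, and differentiation gives $\partial_vW=-\sigma B+3W\partial_v\ln Z$. Both quantities are therefore measured:
\begin{equation}\label{Wsigma}
W=\frac{AC}{B},\qquad \sigma=\frac{2A(D+\partial_vC)}{B^2}-\frac{\partial_vW}{B}.
\end{equation}
Eliminating $\vartheta$ from their definitions leaves
\begin{equation}\label{cubic}
Z^3-\sigma^2Z=4W,\qquad \rho=\frac{Z-\sigma}{4\pi}.
\end{equation}
We have $Z\ge|\sigma|$, and in that range the left side of the cubic increases from zero. Thus $Z$ is its largest real root. Data in any window of Doppler shifts where $B\ne0$ give $\rho$, $\vartheta$ and $d\lambda/dv$ in that window, although the quasiparticles there interact with all the others.

This inversion is stable. Suppose errors change $(\sigma,W)$ by $(\delta\sigma,\delta W)$, with $W+\delta W\ge0$. Changing $W$ alone moves the root to $\bar Z\geq|\sigma|$, where $(\bar Z-Z)(\bar Z^2+\bar ZZ+Z^2-\sigma^2)=4\delta W$. The second factor is at least $Z^2\ge1$. At fixed $W$, we have $|\partial Z/\partial\sigma|=2|\sigma|Z/(3Z^2-\sigma^2)\le1$. Hence
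\begin{equation}\label{stab}
|\delta\rho|\le\frac{|\delta\sigma|+2|\delta W|}{2\pi}
\end{equation}
at every coupling. By Eq.~\eqref{Wsigma}, $\rho$ is then a locally Lipschitz function of the four spectra and their first derivatives wherever $B\neq0$.

(iii) {\it Dominant quadrature and noise}. At long delays $D$ is small compared with $q\tau C$, and it may be hard to resolve. It is not needed if $0<\vartheta<1$, because $Z$ cancels from $B/W^{2/3}$. Integrating that ratio gives
\begin{equation}\label{beta}
\int_0^{\vartheta(v)}\frac{dy}{[y(1-y)]^{2/3}}=\int_v^\infty\frac{B}{W^{2/3}}\,d\bar v,\qquad
\rho=\frac1{2\pi}\left(\frac{\vartheta^2W}{1-\vartheta}\right)^{1/3}.
\end{equation}
The left integral is an increasing function of $\vartheta$, so the solution is unique. The rapidity axis and $c$ are obtained as in (i).

The same identities give a uniqueness result with no echo at all, using only the spectra $A$ and $B$. These are contained in the dynamic structure factor studied in Ref.~\cite{denardis}. We claim that they determine $\rho$ and $c$ whenever $\vartheta$ is nowhere analytic in some interval. Put $y=1-2\vartheta$, and let bars denote a second gas with the same $A$ and $B$. Then
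\[
\partial_v\bar y=a\,\partial_vy,\qquad 1-\bar y^2=b\,(1-y^2),
\]
where $a=Z^2/\bar Z^2$ and $b=Z^3\bar u/(\bar Z^3u)$ are positive and analytic. Since $y$ is not constant in the interval, there is a subinterval on which $\bar y\neq0$. There $\bar y$ is an analytic function of $(v,y)$, and differentiating the second relation gives $2(by-a\bar y)\,\partial_vy=(1-y^2)\,\partial_vb$. If $by\ne a\bar y$ at some point, $y$ would solve an analytic differential equation and be analytic nearby. So $by=a\bar y$, and squaring gives $b(b-a^2)y^2=a^2(1-b)$. This again makes $y$ analytic somewhere, unless $b=a^2=1$ throughout the subinterval. By analyticity $a=b=1$ everywhere. The two gases then share $Z(v)$, $u(v)$ and $\vartheta(v)$, and Eq.~\eqref{const} proves the claim. This argument gives no formula and excludes thermal states. We have not determined whether $A$ and $B$ suffice for every state.

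The limiting cases give checks on Eq.~\eqref{echo}. At $t=\tau$, integration by parts turns its first term into $-\frac32I(-q\tau,0)$. Thus $S_{12}(\tau)=0$, as required for a pulse that changes only momenta. In the Tonks gas, ${\sf R}=0$ and $Z=u=1$, and we recover the free-particle echo spectrum $2\pi(\rho''+iq\tau\rho')$. For $c\to0$ at fixed $\rho$ and $q\tau$, ${\sf R}$ becomes multiplication by $Z=1/(1-\vartheta)$. The terms $I$ then cancel the last term of $D$, and the free-particle spectrum is recovered again. Finally, when $c$ greatly exceeds the spread of rapidities, $Z\approx1+2/\gamma$ and $u\approx1/Z$. The ratio $C/B\approx\gamma/(\gamma+2)$ then gives the interaction strength directly.

Our results are exact when the limits are taken in the order $q\to0$ at fixed $q\tau$, then $\alpha_j\to0$, then $q\tau\to\infty$. The constants in Eq.~\eqref{bound} grow when $\vartheta$ or $\varphi$ has narrow features, so longer delays are needed at low temperature and weak coupling. Sharp Fermi edges, including that of the ground state, are not covered.

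The pulses disturb the gas by a controlled amount. Each shifts the local distribution rigidly by at most $2|\alpha_j|$, and free evolution conserves the spatially averaged distribution. The final averaged distribution is therefore obtained from the initial one by moving no rapidity further than $2(|\alpha_1|+|\alpha_2|)$. For the readout we give only a scaling estimate, at fixed $n$, $q$ and $\tau$. Let $N$ atoms each scatter $P\ll1$ probe photons on average, which heats them by about $P$ recoil energies~\cite{sykes}. Photon shot noise gives the echo a relative error of order $\alpha^{-2}(PN)^{-1/2}$, while higher orders and recoil add errors of order $\alpha^2+P$. With $\alpha^2\sim P\sim N^{-1/5}$, these errors and the heating per atom all decrease as $N^{-1/5}$.

In summary, light scattered in a single direction after two weak pulses identifies every smooth stationary state of the repulsive 1D Bose gas. One quadrature of the echo converts Doppler shift into rapidity, and the other gives the density of states. The rapidity distribution then follows by integration or, if the noise is recorded, from a cubic equation at each frequency. The optical probe of Ref.~\cite{sykes} is thereby extended from one correlation function of a thermal gas to the complete macroscopic state, with an explicit and unique inverse.

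\end{document}
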